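\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bfthm}{Theorem (Bj\"orklund--Fish)}
\newtheorem*{corr}{Correspondence Principle}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp constant in Pl\"unnecke's inequality]{The sharp constant in Pl\"unnecke's inequality for countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B13; Secondary: 11B30, 37A15}
\keywords{Pl\"unnecke inequalities, ergodic bases, Banach density}

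\begin{abstract}
Bj\"orklund and Fish proved that $\mu(AB)\ge d^*(A^k)^{1/k}\mu(B)^{1-1/k}$ for ergodic actions of countable abelian groups. We show that for small sets $B$ the right hand side can be multiplied by $(k!)^{1/k}-o(1)$, and that this constant is optimal for every $k$. The same gain holds when $A^k$ is equidistributed. For finite sets, it follows that $|A+B|\le K|B|$ implies $|kA|\le(1+o(1))K^k|B|/k!$ as $K\to\infty$.

We also prove an explicit inequality which applies to all ergodic bases and strictly improves the known bound for them at every density between $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
Throughout, $G$ is a countable abelian group, written multiplicatively, and $k\ge2$ is an integer. Implied constants may depend on $k$, but on nothing else. For non-empty $A,B\subset G$ we write $AB$ for the product set and $A^j$ for the $j$-fold product of $A$, with $A^0=\{e\}$. The \emph{upper} and \emph{lower Banach densities} $d^*(B)$ and $d_*(B)$ are the largest and the smallest value given to $B$ by an invariant mean on $G$.

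Pl\"unnecke \cite{Pl} proved that adding a basis of order $k$ to a set of integers of Schnirelmann density $t$ produces a set of density at least $t^{1-1/k}$. This paper concerns the dynamical form of his theorem.

A \emph{$G$-space} is a probability space $(X,\mu)$ with a measure-preserving action of $G$. All subsets of $X$ will be measurable, and $AB=\bigcup_{a\in A}aB$ for $A\subset G$ and $B\subset X$. Following \cite{BF}, we call $A$ an \emph{ergodic basis of order $k$ with respect to $(X,\mu)$} if $\mu(A^kE)=1$ whenever $\mu(E)>0$. We call it an \emph{ergodic basis of order $k$} if this holds in every ergodic $G$-space. The main results of \cite{BF} are the following.

\begin{bfthm}
Let $(X,\mu)$ be an ergodic $G$-space, let $A\subset G$ and let $B\subset X$. Then
\[
\mu(AB)\ge d^*(A^k)^{\frac1k}\,\mu(B)^{1-\frac1k}.
\]
If $A$ is an ergodic basis of order $k$ with respect to $(X,\mu)$, then $\mu(AB)\ge\mu(B)^{1-\frac1k}$.
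\end{bfthm}

The exponents here cannot be improved. Our aim is to find the correct constant in front of them.

\subsection{Ergodic density and a correspondence principle}
For a finitely supported probability measure $\xi$ on $G$ and a function $f$ on $X$, put
\[
\xi*f(x)=\sum_{g}\xi(g)f(g^{-1}x)\qquad\text{and}\qquad\check\xi(g)=\xi(g^{-1}).
\]

\begin{definition}[Ergodic density]
Let $(X,\mu)$ be an ergodic $G$-space. A sequence $(\xi_n)$ of finitely supported probability measures on $G$ is \emph{ergodic} if $\xi_n*f\to\int f\,d\mu$ in $L^2(X,\mu)$ for every $f\in L^2(X,\mu)$. The \emph{ergodic density} of $S\subset G$ is
\[
d_\mu(S)=\sup\Big\{\limsup_{n\to\infty}\xi_n(S)\,:\,(\xi_n)\text{ is ergodic}\Big\}.
\]
\end{definition}

If $(\xi_n)$ is ergodic then so is $(\check\xi_n)$, because convolution operators are normal. We have
\begin{equation}\label{sandwich}
d^*(S)\le d_\mu(S)\le\mu(SE)\qquad\text{whenever }\mu(E)>0.
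\end{equation}
For the first inequality, note that every finite subset of $G$ has a translate in which $S$ has relative density at least $d^*(S)$, and apply the mean ergodic theorem to such translates of a F\o lner sequence. For the second, let $n\to\infty$ in $\xi_n(S)\mu(E)\le\int_{SE}\xi_n*\chi_E\,d\mu$.

A set $S$ is \emph{equidistributed} if it has an exhaustion by finite sets along which the averages of all non-trivial characters tend to zero. In this case $d_\mu(S)=1$, by the spectral theorem.

To pass from actions to densities we use the following result from \cite{BF}.

\begin{corr}
Let $A,B\subset G$ and let $d$ be either $d^*$ or $d_*$. There exist an ergodic $G$-space $(X,\mu)$ and $\tilde B\subset X$ with $\mu(\tilde B)\ge d(B)$ and $\mu(A\tilde B)\le d(AB)$.
\end{corr}

\subsection{Statements of the main results}

\begin{theorem}\label{thm1}
Let $(X,\mu)$ be an ergodic $G$-space and let $A\subset G$. Suppose that $B\subset X$ has positive measure and that $\mu(AB)\le K\mu(B)$ for some $K\ge3$. Then
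\[
d_\mu(A^k)\le\Big(1+O\Big(\frac{(\log\log K)^2}{\log K}\Big)\Big)\cdot\frac{K^k}{k!}\cdot\mu(B).
\]
In particular, if $d_\mu(A^k)>0$, then
\[
\mu(AB)\ge(1-o(1))\cdot(k!)^{\frac1k}\cdot d_\mu(A^k)^{\frac1k}\,\mu(B)^{1-\frac1k},
\]
where $o(1)$ depends only on $k$ and $\mu(B)/d_\mu(A^k)$, and tends to zero with this ratio.
\end{theorem}

Our second result has no error term and covers all ergodic bases. Define $F_k:[0,\infty)\to[0,\infty)$ by
\[
F_k(K)=K^k\quad\text{for }K\le1,\qquad F_k(K)=K^{k-1}+F_k(K-1)\quad\text{for }K>1.
\]
This function is continuous. Between consecutive integers it is a sum of positive powers of terms $K-n$ with $0\le n\le K$, so $F_k(K)/K$ is increasing. Induction and comparison with an integral give
\begin{equation}\label{Fk}
F_k(K)<K^k\quad\text{for }K>1,\qquad F_k(K)\le\frac{(K+1)^k}{k}\quad\text{for }K\ge0.
\end{equation}
For integers $K$ we have $F_2(K)=\binom{K+1}{2}$.

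\begin{theorem}\label{thm2}
Let $(X,\mu)$ be a $G$-space and let $A\subset G$. Suppose that $B\subset X$ has positive measure and that $\mu(AB)\le K\mu(B)$. Then
\[
\inf\big\{\mu(A^kE)\,:\,E\subset B,\ \mu(E)>0\big\}\le F_k(K)\cdot\mu(B).
\]
In particular, if $A$ is an ergodic basis of order $k$ with respect to $(X,\mu)$ and $0<\mu(B)<1$, then
\[
\mu(AB)>\mu(B)^{1-\frac1k}\qquad\text{and}\qquad\mu(AB)\ge k^{\frac1k}\mu(B)^{1-\frac1k}-\mu(B).
\]
\end{theorem}

The two theorems have the following consequences for densities and for finite sets.

\begin{corollary}\label{cor1}
Let $d$ be either $d^*$ or $d_*$, and let $A,B\subset G$ with $d(B)>0$. Put $\alpha=1$ if $A^k$ is equidistributed and $\alpha=d^*(A^k)$ otherwise, and suppose that $\alpha>0$. Then
\[
d(AB)\ge(1-o(1))\,(k!\,\alpha)^{\frac1k}\,d(B)^{1-\frac1k}\quad\text{as }d(B)/\alpha\to0,
\]
and
\[
\alpha\le F_k\big(d(AB)/d(B)\big)\cdot d(B).
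\]
The second inequality holds with $\alpha=1$ for every ergodic basis $A$ of order $k$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $A$ and $B$ be finite non-empty subsets of an additive abelian group with $|A+B|\le K|B|$. Then
\[
|kA|\le F_k(K)\,|B|\qquad\text{and}\qquad|kA|\le(1+o(1))\frac{K^k}{k!}\,|B|\quad\text{as }K\to\infty.
\]
In particular, $|A+A|\le\binom{K+1}{2}|B|$ if $K$ is an integer.
\end{corollary}

The next proposition measures how sharp these results are. For a periodic set, the two Banach densities have a common value $d$.

\begin{proposition}\label{sharp}
\textup{(i)} For every integer $K\ge1$ there are periodic sets $A,B$ in $G=\bZ$ with
\[
d(AB)=K\,d(B)\qquad\text{and}\qquad d(A^k)=\binom{K+k-1}{k}\,d(B).
\]

\textup{(ii)} There are periodic sets $A,B$ in $G=\bZ^{k+1}$, with $A^k=G$ and $d(B)>0$ arbitrarily small, such that
\[
d(AB)\le(Ck^2\,k!)^{\frac1k}\,d(B)^{1-\frac1k},
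\]
where $C$ is an absolute constant.
\end{proposition}

By (i), the constant $k!$ is optimal for every $k$, and Theorem \ref{thm2} is attained when $k=2$ and $K$ is an integer. By (ii), even for bases with $A^k=G$, the constant $(k!)^{1/k}\sim k/e$ cannot be raised by more than a factor $1+O(k^{-1}\log k)$, with an absolute implied constant.

\begin{remark}
We do not know whether the constant $(k!)^{1/k}$ is valid for \emph{all} ergodic bases when $k\ge3$. The rigid sets of Griesmer \cite{Gr} show that one can have $\mu(SE)=1$ for all non-null $E$ while $d_\mu(S)<1$, and for general ergodic bases we obtain only the constant $k^{1/k}$ of Theorem \ref{thm2}. Also, the bound $|kA|\le\binom{K+k-1}{k}|B|$ suggested by (i) is false in general. If $A=B$ consists of three affinely independent points of $\bZ^2$, then $K=2$ and $|5A|=21>18$.
\end{remark}

\subsection{Connection to earlier works}
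The Banach density bounds of \cite{BF} extend those of Jin \cite{Jin} for the integers. Bulinski and Fish \cite{BuF} generalized them to $A^jB$ and to different summands. For $AB$ their bound is the one in \cite{BF}, with constant $1$.

For finite sets, the classical estimate is the Pl\"unnecke--Ruzsa inequality $|kA|\le K^k|B|$; see \cite{Ru,Pe2}, and \cite{NNZ} for a recent entropic proof. Petridis \cite{Pe1} showed that the underlying inequality for magnification ratios of commutative graphs is sharp, so our gain cannot come from that inequality. Staps \cite{St} proved that Pl\"unnecke's inequality is strict when the doubling constant exceeds $1$. Lin and Li \cite{LL} showed that the exponent $2$ in $|A+A|\le K^2|A|$, where $K=|A-A|/|A|$, is optimal. Corollary \ref{cor2} gains a factor $2-o(1)$ in this estimate.

Binomial bounds were known when $B$ is a single point. Petridis \cite{Pe1} proved one for commutative graphs with a single bottom vertex, by a recursion which our proof of Theorem \ref{thm2} imitates. Eliahou and Mazumdar \cite{EM} used Macaulay's theorem to compare $|kA|$ with $|(k-1)A|$.

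We use several classical ideas. Proposition \ref{prop1} is Ruzsa's restricted form of Pl\"unnecke's inequality \cite{Ru}, which is proved for $G$-spaces and finite $A$ in \cite{BuF}; we derive it by the method of \cite{Pe2}. Lemma \ref{scaling} is a truncated form of Sinkhorn's matrix scaling \cite{Si}. The count in \eqref{count} is akin to de Caen's bound \cite{dC} for uniform hypergraphs. Proposition \ref{prop4} rests on Dyson's transform \cite{Dy}.

\subsection{An outline of the proof of Theorem \ref{thm1}}
We reduce the theorem to three propositions, valid in any $G$-space. We write $\beta=\mu(B)$ and assume $\beta>0$.

\subsubsection{Subsets with regular growth}

\begin{proposition}\label{prop1}
Let $A\subset G$ and $B,Y\subset X$, and suppose $\mu(AB\setminus Y)<K\mu(B)$. Then there is $B'\subset B$ such that $\mu(AB'\setminus Y)<K\mu(B')$ and
\[
\mu(A^jB'\setminus A^{j-1}Y)\le K^j\mu(B')\qquad\text{for all }j\ge1.
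\]
\end{proposition}

\subsubsection{Two estimates for a random walk}
Let $(a_1,\dots,a_k)$ be a random tuple of elements of $A$ which takes finitely many values. Suppose that the $a_i$ all have the same law $\pi$; they need not be independent. Let $\zeta$ be the law of $a_1\cdots a_k$, and put
\[
q(x)=\check\pi*\chi_B(x)=\pi(\{a:ax\in B\}).
\]
Given $\alpha>0$, we say that the tuple is \emph{spread} if
\begin{equation}\label{spread}
\int\Big(\zeta*\chi_B-\frac\beta\alpha\Big)_+d\mu\le\frac{\beta}{K^2}\qquad\text{and}\qquad\int\Big(q-\frac{k!}{K}\Big)_+d\mu\le\frac{\beta}{K^2}.
\end{equation}
The next two propositions concern $k$ \emph{independent} steps with law $\pi$. The first says that these steps reach a large set. The second bounds the size of that set, as measured by $\int f^s\,d\mu$ with $s$ small, and it is the source of the factor $k!$.

\begin{proposition}\label{prop2}
Suppose that $\mu(AB)\le K\beta$ and that the tuple is spread. Let $0<\eps<1$, put $\delta=\eps^{2^{k+1}}$, and suppose $\delta\ge1/K$. Then, for every $E\subset B$,
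\[
\mu\big(\{\pi^{*k}*\chi_E\ge\delta K^{-k}\}\big)\ge\frac\alpha\beta\big(\mu(E)-O(\eps^2\beta)\big).
\]
\end{proposition}

\begin{proposition}\label{prop3}
Suppose that $\mu(AB)\le K\beta$ and that the tuple is spread. Let $0<\eps,s\le1/2$. Then there is a measurable function $v$ with $0\le v\le\chi_B$ and $\mu(\{v=1\})\ge\eps\beta$ such that
\[
\int(\pi^{*k}*v)^s\,d\mu\le\Big(\frac{K^k}{(1-\eps)^k\,k!}\Big)^{1-s}\int v^s\,d\mu+O\big(K^{k(1-s)-s/4}\beta\big).
\]
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm1}}
By Proposition \ref{prop1} with $Y=\emptyset$ and by \eqref{sandwich}, we have $d_\mu(A^k)\le K^k\beta$ whenever $\mu(AB)\le K\beta$. So we may assume that $K$ is large in terms of $k$, and the second assertion of the theorem follows from the first.

Replacing $K$ by $K+1$ and $B$ by the subset given by Proposition \ref{prop1}, we may assume that $\mu(A^jB)\le K^j\beta$ for all $j\ge1$. It then suffices to bound an arbitrary $\alpha$ with
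\[
K^k\beta/k!<\alpha<d_\mu(A^k).
\]

Choose an ergodic sequence with $\xi_n(A^k)\ge\alpha$ for all $n$, and let $\zeta$ be $\xi_n$ conditioned on $A^k$, so that $\zeta\le\xi_n/\alpha$. Pick $z$ with law $\zeta$, write it in a fixed way as a product of $k$ elements of $A$, and permute the factors uniformly at random. This gives a tuple $(a_1,\dots,a_k)$ whose entries have a common law $\pi$. If $a_1x\in B$, then $zx\in A^{k-1}B$. Hence
\[
\zeta*\chi_B\le\alpha^{-1}\,\xi_n*\chi_B\qquad\text{and}\qquad q\le\alpha^{-1}\,\check\xi_n*\chi_{A^{k-1}B}.
\]
As $n\to\infty$, the right hand sides converge in $L^1$ to $\beta/\alpha$ and to $\mu(A^{k-1}B)/\alpha\le k!/K$ respectively. The tuple is therefore spread for large $n$.

Put
\[
\eps=\frac1{\log K},\qquad s=\frac{8\log\log K}{\log K},\qquad\delta=\eps^{2^{k+1}},
\]
so that $K^{-s/4}=\eps^2$ and $\delta\ge1/K$. Let $v$ be given by Proposition \ref{prop3} and write $N=\int v^s\,d\mu$. Since $N\ge\eps\beta$,
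\[
\int(\pi^{*k}*v)^s\,d\mu\le(1+O(\eps))\Big(\frac{K^k}{k!}\Big)^{1-s}N.
\]
On the other hand, $v\ge\tau\chi_{\{v\ge\tau\}}$ for $0<\tau\le1$. Applying Proposition \ref{prop2} to the sets $\{v\ge\tau\}$, we get
\begin{align*}
\int(\pi^{*k}*v)^s\,d\mu
&\ge(\delta K^{-k})^s\int_0^1\mu\big(\{\pi^{*k}*v\ge\tau\delta K^{-k}\}\big)\,s\tau^{s-1}\,d\tau\\
&\ge(\delta K^{-k})^s\,\frac\alpha\beta\,\big(N-O(\eps^2\beta)\big)\\
&\ge(1-O(\eps))\,(\delta K^{-k})^s\,\frac\alpha\beta\,N.
\end{align*}
Comparing the two estimates gives
\[
\alpha\le(1+O(\eps))\Big(\frac{k!}{\delta}\Big)^s\,\frac{K^k}{k!}\,\beta.
\]
Since $s\log(k!/\delta)=O((\log\log K)^2/\log K)$, the theorem follows. \qed

\subsection{An outline of the proof of Theorem \ref{thm2}}
The following proposition provides a substitute for a translate of $B$ which is disjoint from a given set $Y$.

\begin{proposition}\label{prop4}
Let $A\subset G$ and $B,Y\subset X$. There are sets $R\subset B$ and $Y\subset Y'\subset Y\cup AB$ such that
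\[
AR\subset Y',\qquad\mu(Y'\setminus Y)=\mu(B)-\mu(R),
\]
and
\[
\mu(A^jY'\setminus A^jY)\le\mu(A^jB\setminus A^{j-1}Y)\qquad\text{for all }j\ge1.
\]
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm2}}
We prove the following claim by induction on $\lceil K\rceil$: if $B,Y\subset X$ and $\mu(AB\setminus Y)<K\mu(B)$, then some $E\subset B$ of positive measure satisfies
\[
\mu(A^kE\setminus A^{k-1}Y)\le F_k(K)\,\mu(B).
\]
Taking $Y=\emptyset$ and using the continuity of $F_k$ gives the first assertion of the theorem. The second then follows from \eqref{Fk}.

We may replace $B$ by the subset given by Proposition \ref{prop1}. If $K\le1$, then $E=B$ works. Suppose $K>1$, and let $R$ and $Y'$ be as in Proposition \ref{prop4}. Then
\begin{equation}\label{layer}
\mu(A^{k-1}Y'\setminus A^{k-1}Y)\le\mu(A^{k-1}B\setminus A^{k-2}Y)\le K^{k-1}\mu(B).
\end{equation}
If $\mu(R)>0$, we can take $E=R$, because $A^kR\subset A^{k-1}Y'$. If $\mu(R)=0$, then
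\[
\mu(AB\setminus Y')=\mu(AB\setminus Y)-\mu(B)<(K-1)\mu(B).
\]
By induction, some $E\subset B$ of positive measure satisfies $\mu(A^kE\setminus A^{k-1}Y')\le F_k(K-1)\mu(B)$. Adding \eqref{layer} proves the claim. \qed

\subsection{An overview of the paper}
Sections \ref{sec1}--\ref{sec4} prove Propositions \ref{prop1}--\ref{prop4}, in that order. The first appendix derives the two corollaries, and the second constructs the examples of Proposition \ref{sharp}.

\section{Proof of Proposition \ref{prop1}}\label{sec1}

For $E\subset B$ put $h(E)=\mu(AE\setminus Y)-K\mu(E)$, and let $h_0$ be the infimum of $h$. By assumption, $h_0<0$.

We first show that the infimum is attained. We have $h(E\cup F)+h(E\cap F)\le h(E)+h(F)$, and therefore
\[
h(E\cup F)-h_0\le(h(E)-h_0)+(h(F)-h_0).
\]
Choose sets $D_n\subset B$ with $h(D_n)\le h_0+2^{-n}$ and put $V_m=\bigcup_{n\ge m}D_n$. Since $h$ is continuous along increasing unions, $h(V_m)\le h_0+2^{1-m}$. The set $B'=\bigcap_mV_m$ satisfies $AB'\subset AV_m$ and $\mu(V_m)\to\mu(B')$, so $h(B')=h_0$. Thus $\mu(AB'\setminus Y)<K\mu(B')$, and
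\begin{equation}\label{minimal}
\mu(AB'\setminus Y)-\mu(AE\setminus Y)\le K\mu(B'\setminus E)\qquad\text{for all }E\subset B'.
\end{equation}

Now let $j\ge2$ and enumerate $A^{j-1}$ as $c_1,c_2,\dots$. Define
\[
U_0=A^{j-2}Y,\qquad U_i=U_{i-1}\cup c_iB',\qquad E_i=B'\cap c_i^{-1}U_{i-1}.
\]
As $G$ is abelian, $AU_{i-1}$ contains $c_i(AE_i\cup Y)$. By \eqref{minimal},
\[
\mu(AU_i\setminus AU_{i-1})\le\mu\big(AB'\setminus(AE_i\cup Y)\big)\le K\mu(B'\setminus E_i)=K\mu(U_i\setminus U_{i-1}).
\]
Summing over $i$ gives $\mu(A^jB'\setminus A^{j-1}Y)\le K\mu(A^{j-1}B'\setminus A^{j-2}Y)$, and the proposition follows by induction on $j$. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec2}

We replace the dependent steps $a_1,\dots,a_k$ by independent ones, one at a time. Put $\delta_j=\eps^{2^{k-j+1}}$ for $1\le j\le k$, so that
\[
\delta_k=\eps^2,\qquad\delta_{j-1}=\delta_j^2,\qquad\delta_1\cdots\delta_k\ge\delta,\qquad\delta_j^2\ge\delta\ge1/K.
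\]
Define random subsets of $E$ by $E_0=E$ and
\[
E_j=\big\{x\in E\,:\,\pi*\chi_{E_{j-1}}(a_jx)\ge\delta_j/K\big\}.
\]

\begin{lemma}\label{reach}
If $x\in E_j$, then $\pi^{*j}*\chi_E(a_1\cdots a_jx)\ge\delta_1\cdots\delta_j\,K^{-j}$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, commutativity gives
\[
\pi^{*j}*\chi_E(a_1\cdots a_jx)=\sum_a\pi(a)\,\big(\pi^{*(j-1)}*\chi_E\big)(a_1\cdots a_{j-1}\,a^{-1}a_jx).
\]
The elements $a$ with $a^{-1}a_jx\in E_{j-1}$ have total weight at least $\delta_j/K$, and the induction hypothesis applies to each of them.
\end{proof}

\begin{lemma}\label{loss}
We have $\bE\,\mu(E\setminus E_j)=O(\delta_j\beta)$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Write $f=\pi*\chi_E$ and $Z=E\setminus E_{j-1}$. Every $x\in E\setminus E_j$ satisfies
\[
f(a_jx)<2\delta_j/K\qquad\text{or}\qquad\pi*\chi_Z(a_jx)>\delta_j/K.
\]
Since $a_j$ has law $\pi$ and $f$ vanishes outside $AB$, the expected measure of the set of $x\in E$ of the first kind is
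\[
\int_{\{f<2\delta_j/K\}}f\,d\mu\le\frac{2\delta_j}{K}\,\mu(AB)\le2\delta_j\beta.
\]
For each value of the tuple, Markov's inequality and \eqref{spread} show that the set of $x\in E$ of the second kind has measure at most
\[
\frac K{\delta_j}\int_B\pi*\chi_Z(a_jx)\,d\mu(x)=\frac K{\delta_j}\int_Zq(a_j^{-1}y)\,d\mu(y)\le\frac{k!\,\mu(Z)+\beta/K}{\delta_j}.
\]
Hence
\[
\bE\,\mu(E\setminus E_j)\le3\delta_j\beta+\frac{k!}{\delta_j}\,\bE\,\mu(E\setminus E_{j-1}).
\]
Since $E_0=E$ and $\delta_{j-1}=\delta_j^2$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $W=\{\pi^{*k}*\chi_E\ge\delta K^{-k}\}$. By Lemma \ref{reach}, $a_1\cdots a_kE_k\subset W$. Using Lemma \ref{loss} and \eqref{spread}, we obtain
\[
\mu(E)-O(\eps^2\beta)\le\bE\,\mu(E_k)\le\int_W\zeta*\chi_B\,d\mu\le\frac\beta\alpha\,\mu(W)+\frac\beta{K^2}.
\]
As $K^{-2}\le\eps^2$, this is the required bound.
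\end{proof}

\section{Proof of Proposition \ref{prop3}}\label{sec3}

In this section, $T\subset A$ is the finite support of $\pi$, and sums over $a$ run over $T$. We write
\[
\lambda=\frac K{1-\eps}\le2K\qquad\text{and}\qquad p=1-s.
\]
We have $0\le q\le1$ and $\int q\,d\mu=\beta$. On the set where $q>2k!/K$ we have $q^3\le q\le2(q-k!/K)_+$. So \eqref{spread} implies
\begin{equation}\label{cube}
\int q^3\,d\mu=O(\beta/K^2).
\end{equation}

\subsection{The function $v$}

\begin{lemma}\label{scaling}
There is a measurable function $v$ with $0\le v\le\chi_B$ and $\mu(\{v=1\})\ge\eps\beta$ such that
\begin{equation}\label{load}
\sum_a\pi(a)\,\frac{v(x)}{\pi*v(ax)}\le\lambda\qquad\text{whenever }v(x)>0.
\end{equation}
\end{lemma}

\begin{proof}
We define functions $u_n$ which are positive on $B$ and vanish elsewhere. Let $u_0=\chi_B$, and for $x\in B$ let
\[
H_n(x)=\sum_a\frac{\pi(a)}{\pi*u_n(ax)},\qquad u_{n+1}(x)=\min\Big\{1,\frac\lambda{H_n(x)}\Big\}.
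\]
This makes sense because $\pi*u_n(ax)\ge\pi(a)u_n(x)>0$. The map $u_n\mapsto u_{n+1}$ preserves order and $u_1\le u_0$, so the sequence decreases to a limit $v$. Letting $n\to\infty$ in $u_{n+1}H_n\le\lambda$ gives \eqref{load}.

Since $\mu$ is invariant,
\[
\int_Bu_nH_n\,d\mu=\int_{TB}\frac{\sum_a\pi(a)u_n(a^{-1}w)}{\pi*u_n(w)}\,d\mu(w)=\mu(TB)\le K\beta.
\]
At the points of $B$ where $u_{n+1}<1$ we have $u_nH_n\ge u_{n+1}H_n=\lambda$. These points therefore have measure at most $K\beta/\lambda=(1-\eps)\beta$. The sets $\{u_n=1\}$ decrease to $\{v=1\}$, so $\mu(\{v=1\})\ge\eps\beta$.
\end{proof}

Fix such a function, and put
\[
v_j=\pi^{*j}*v\qquad\text{and}\qquad N_j=\int v_j^s\,d\mu.
\]

\subsection{Exchanging one step of a path}
Fix $1\le j\le k$. Given $w\in X$ with $v_j(w)>0$, choose a random path $(t_1,\dots,t_j)\in T^j$ ending at $w$, with probability
\[
\pi(t_1)\cdots\pi(t_j)\,\frac{v(x)}{v_j(w)},\qquad\text{where }x=(t_1\cdots t_j)^{-1}w.
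\]
This law is invariant under permutations of the $t_i$. For $a\in T$, let $n_a$ be the number of indices $i$ with $a^{-1}t_ix\in B$. In other words, $n_a$ counts the steps which can be replaced by $a$ so that the path still leads from $B$ to $w$. Define
\[
\theta(w,a)=\frac1j\,\bE\,n_a\qquad\text{and}\qquad\Delta(w,a)=\bE\binom{n_a}2.
\]
Then $\theta\le1$ and $\Delta\le\binom j2$. Since $n\le1+\binom n2$ for every integer $n\ge0$,
\begin{equation}\label{count}
j\,\theta(w,a)\le1+\Delta(w,a).
\end{equation}

The next lemma shows that the $j$-th step expands by a factor of about $\lambda\theta$ at most. The one after it will be used to show that $\Delta$ is usually small, so that $\theta$ is usually at most about $1/j$.

\begin{lemma}\label{step}
If $v_{j-1}(y)>0$, then $\theta(ay,a)v_j(ay)>0$ for all $a\in T$, and
\[
\sum_a\pi(a)\,\frac{v_{j-1}(y)}{\theta(ay,a)\,v_j(ay)}\le\lambda.
\]
Moreover, $\mu(\{v_j>0\})\le\lambda^j\beta$.
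\end{lemma}

\begin{proof}
We have $v_j(ay)\ge\pi(a)v_{j-1}(y)>0$. By symmetry, $\theta(w,a)$ is the probability that $a^{-1}t_1x\in B$. If $w=ay$ and $c=t_2\cdots t_j$, then $a^{-1}t_1x=c^{-1}y$. Summing first over $t_1$, we find
\[
\theta(ay,a)\,v_j(ay)=\sum_c\pi^{*(j-1)}(c)\,\chi_B(c^{-1}y)\,v_1(ac^{-1}y).
\]
Since $v$ vanishes outside $B$, the Cauchy--Schwarz inequality gives
\[
v_{j-1}(y)^2\le\theta(ay,a)\,v_j(ay)\sum_{c\,:\,v(c^{-1}y)>0}\pi^{*(j-1)}(c)\,\frac{v(c^{-1}y)^2}{v_1(ac^{-1}y)}.
\]
By \eqref{load}, the $\pi$-average over $a$ of the last sum is at most $\lambda v_{j-1}(y)$. This proves the first assertion. Since $\theta\le1$, it follows that
\[
\mu(\{v_j>0\})=\int_{\{v_{j-1}>0\}}\sum_a\pi(a)\frac{v_{j-1}(y)}{v_j(ay)}\,d\mu(y)\le\lambda\,\mu(\{v_{j-1}>0\}),
\]
and the second assertion follows by induction.
\end{proof}

\begin{lemma}\label{triangles}
We have
\[
\sum_a\pi(a)\int_{\{v_j>0\}}v_j(w)\,\Delta(w,a)\,d\mu(w)=O(\beta/K^2).
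\]
\end{lemma}

\begin{proof}
Change variables from $w$ to $x$ for each path. The $t_i$ then become independent with law $\pi$, and each of the events $a^{-1}t_ix\in B$ has probability $q(a^{-1}x)$. So the left hand side equals
\[
\binom j2\sum_a\pi(a)\int v(x)\,q(a^{-1}x)^2\,d\mu(x)\le\binom j2\int q^3\,d\mu,
\]
where we used $v\le\chi_B$. Now apply \eqref{cube}.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}
It suffices to prove that
\begin{equation}\label{recursion}
N_j\le\Big(\frac\lambda j\Big)^pN_{j-1}+O\big(K^{jp-s/4}\beta\big)\qquad\text{for }1\le j\le k,
\end{equation}
since iterating this gives $N_k\le(\lambda^k/k!)^pN_0+O(K^{kp-s/4}\beta)$.

On the set of pairs $(y,a)$ with $v_{j-1}(y)>0$ and $a\in T$, consider the measure
\[
d\sigma(y,a)=\pi(a)\,v_{j-1}(y)\,v_j(ay)^{-p}\,d\mu(y).
\]
We write $w=ay$, and regard $\theta=\theta(w,a)$ and $\Delta=\Delta(w,a)$ as functions of $(y,a)$. The image of $\sigma$ under $(y,a)\mapsto w$ is $v_j^s\,d\mu$, so $\sigma$ has total mass $N_j$. By Lemma \ref{step} and the concavity of $t\mapsto t^p$, every $U\subset X$ satisfies
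\begin{equation}\label{local}
\sigma(\{y\in U\})\le\int_{\{y\in U\}}\theta^{-p}\,d\sigma\le\lambda^p\int_Uv_{j-1}^s\,d\mu.
\end{equation}
By \eqref{count} we have $(j\theta)^{-p}\ge(1+\Delta)^{-1}\ge1-\Delta$. Integrating, and using \eqref{local} with $U=X$, we get
\[
N_j\le\Big(\frac\lambda j\Big)^pN_{j-1}+\int\Delta\,d\sigma.
\]

To bound the last integral, put $\eta=K^{-1/4}\le1$ and consider three regions.

\emph{The region $v_j(w)<\eta K^{-j}$.} By Lemma \ref{step}, its $\sigma$-measure is at most
\[
(\eta K^{-j})^s\,\mu(\{v_j>0\})=O(\eta^sK^{jp}\beta).
\]

\emph{The region $v_{j-1}(y)>\eta^{-1}K^{1-j}$.} Here $v_{j-1}^s\le(\eta K^{j-1})^p\,v_{j-1}$. By \eqref{local}, its $\sigma$-measure is at most
\[
\lambda^p(\eta K^{j-1})^p\int v_{j-1}\,d\mu=O(\eta^pK^{jp}\beta).
\]

\emph{The remaining region.} Here $v_{j-1}(y)\,v_j(w)^{-p}\le\eta^{-3}K^{jp+1}\,v_j(w)$. By Lemma \ref{triangles}, the integral of $\Delta$ over this region is
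\[
O(\eta^{-3}K^{jp-1}\beta)=O(\eta K^{jp}\beta).
\]

Since $\Delta$ is bounded and $\eta\le\eta^p\le\eta^s$, we conclude that $\int\Delta\,d\sigma=O(\eta^sK^{jp}\beta)$. This proves \eqref{recursion}. \qed

\section{Proof of Proposition \ref{prop4}}\label{sec4}

Fix an enumeration $g_1,g_2,\dots$ of $A$, with repetitions if $A$ is finite. Given $B,Y\subset X$, put $B_0=B$, $Y_0=Y$ and
\[
B_n=B_{n-1}\cap g_n^{-1}Y_{n-1},\qquad Y_n=Y_{n-1}\cup g_nB_{n-1}.
\]
Define
\[
\Psi(B,Y)=\bigcap_nB_n\qquad\text{and}\qquad\Phi(B,Y)=\bigcup_nY_n.
\]
The sum $\mu(B_n)+\mu(Y_n)$ does not depend on $n$, so
\begin{equation}\label{mass}
\mu(\Phi(B,Y)\setminus Y)=\mu(B\setminus\Psi(B,Y)).
\end{equation}
The operation $\Phi$ is increasing in both arguments. Since $G$ is abelian, it also satisfies $c\,\Phi(B,Y)=\Phi(cB,cY)$ for all $c\in G$.

Let $R=\Psi(B,Y)$ and $Y'=\Phi(B,Y)$. Then $Y\subset Y'\subset Y\cup AB$. We have $g_nR\subset Y_{n-1}$ for all $n$, so $AR\subset Y'$. The identity $\mu(Y'\setminus Y)=\mu(B)-\mu(R)$ is \eqref{mass}.

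Finally, let $j\ge1$. The two properties of $\Phi$ above give
\[
A^jY'\subset\Phi(A^jB,A^jY).
\]
Every element of $A$ maps $A^{j-1}Y$ into $A^jY$. Hence no point of $A^jB\cap A^{j-1}Y$ is ever removed when the construction is applied to the pair $(A^jB,A^jY)$, that is,
\[
A^jB\cap A^{j-1}Y\subset\Psi(A^jB,A^jY).
\]
Applying \eqref{mass} to this pair yields $\mu(A^jY'\setminus A^jY)\le\mu(A^jB\setminus A^{j-1}Y)$. \qed

\section{Appendix I: Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $(X,\mu)$ and $\tilde B$ be given by the Correspondence Principle, and put
\[
K'=\frac{\mu(A\tilde B)}{\mu(\tilde B)}\le K=\frac{d(AB)}{d(B)}.
\]
In all cases, $\mu(A^kE)\ge\alpha$ whenever $\mu(E)>0$. By Theorem \ref{thm2},
\[
\alpha\le F_k(K')\,\mu(\tilde B)=\frac{F_k(K')}{K'}\,\mu(A\tilde B)\le\frac{F_k(K)}{K}\,d(AB)=F_k(K)\,d(B),
\]
which is the second inequality.

For the first inequality, we have $d_\mu(A^k)\ge\alpha$. If $\mu(\tilde B)\le k!\,d(B)$, apply Theorem \ref{thm1} and use $\mu(\tilde B)\ge d(B)$. Otherwise, the bound $\alpha\le(K')^k\mu(\tilde B)$ gives
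\[
d(AB)\ge\alpha^{\frac1k}\big(k!\,d(B)\big)^{1-\frac1k}\ge(k!\,\alpha)^{\frac1k}\,d(B)^{1-\frac1k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The group generated by $A\cup B$ is residually finite, so it has a finite quotient $H$ into which both $B$ and $kA$ inject. The image of $A+B$ has at most $K|B|$ elements. Let $H$ act on itself, with normalized counting measure $\mu$. The image of $kA$ has ergodic density at least $|kA|/|H|$, so the two bounds follow from Theorems \ref{thm2} and \ref{thm1}, together with \eqref{sandwich}.
\end{proof}

\section{Appendix II: Proof of Proposition \ref{sharp}}

We use additive notation in this appendix.

\subsection{Proof of (i)}
Let $N=(k+1)^K$, $B=N\bZ$ and $A=\{(k+1)^i:0\le i<K\}+N\bZ$. Then $d(A+B)=K/N$. By the uniqueness of expansions in base $k+1$, different multisets of $k$ of these powers have different sums, all smaller than $N$. Hence $d(kA)=\binom{K+k-1}{k}/N$. \qed

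\subsection{Proof of (ii)}
Let $n=k^3$ and $N=\binom n{k-1}$, and choose $u_1,\dots,u_n\in\bZ/N\bZ$ independently and uniformly at random. Consider the $N$ sums $\sum_{i\in I}u_i$ with $|I|=k-1$. Two different index sets give the same sum with probability $1/N$, so the expected number of ordered pairs of index sets with equal sums is less than $2N$. By the Cauchy--Schwarz inequality, there is a choice for which the set $\Sigma$ of these sums has at least $N/2$ elements.

By averaging, at least half of any subset of $\bZ/N\bZ$ can be covered by one translate of $\Sigma$. Hence $\bZ/N\bZ$ is covered by translates $u_{n+1}+\Sigma,\dots,u_{n+m}+\Sigma$, where $m=\lfloor\log_2N\rfloor+1\le3k\log_2k$. Thus every element of $\bZ/N\bZ$ is a sum of $k$ of the $u_i$ with distinct indices. Moreover, for absolute constants $C'$ and $C$,
\[
\frac{(n+m)^k}{N}\le\frac{(n+m)^k\,(k-1)!}{(n-k)^{k-1}}\le C'n\,(k-1)!\le Ck^2\,k!.
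\]

Let $\ell\ge n+m$ be a prime, and let $L_i\subset\bF_\ell^k$ be the line spanned by $(1,i,\dots,i^{k-1})$. Any $k$ of the lines $L_1,\dots,L_{n+m}$ span $\bF_\ell^k$. Therefore the set
\[
A_0=\bigcup_{i=1}^{n+m}\{u_i\}\times L_i\ \subset\ H=\bZ/N\bZ\times\bF_\ell^k
\]
satisfies $kA_0=H$ and $|A_0|^k\le(n+m)^k\ell^k\le Ck^2\,k!\,|H|$.

Let $A$ and $B$ be the preimages of $A_0$ and $\{0\}$ under the natural surjection $\bZ^{k+1}\to H$. Then $kA=\bZ^{k+1}$, $d(B)=1/|H|$ and
\[
d(A+B)=\frac{|A_0|}{|H|}\le(Ck^2\,k!)^{\frac1k}\,d(B)^{1-\frac1k}.
\]
Taking $\ell$ large makes $d(B)$ as small as we wish. \qed

\begin{thebibliography}{99}

\bibitem{BF}
Bj\"orklund, M.; Fish, A. \emph{Pl\"unnecke inequalities for countable abelian groups.} J. Reine Angew. Math. \textbf{730} (2017), 199--224. arXiv:1311.5372.

\bibitem{BuF}
Bulinski, K.; Fish, A. \emph{Pl\"unnecke inequalities for measure graphs with applications.} Ergodic Theory Dynam. Systems \textbf{37} (2017). arXiv:1407.4174.

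\bibitem{dC}
de Caen, D. \emph{Extension of a theorem of Moon and Moser on complete subgraphs.} Ars Combin. \textbf{16} (1983), 5--10.

\bibitem{Dy}
Dyson, F. J. \emph{A theorem on the densities of sets of integers.} J. London Math. Soc. \textbf{20} (1945), 8--14.

\bibitem{EM}
Eliahou, S.; Mazumdar, E. \emph{Iterated sumsets and Hilbert functions.} J. Algebra \textbf{593} (2022). arXiv:2006.08998.

\bibitem{Gr}
Griesmer, J. T. \emph{Recurrence, rigidity, and popular differences.} Ergodic Theory Dynam. Systems \textbf{39} (2019). arXiv:1509.03901.

\bibitem{Jin}
Jin, R. \emph{Pl\"unnecke's theorem for asymptotic densities.} Trans. Amer. Math. Soc. \textbf{363} (2011), 5059--5070.

\bibitem{LL}
Lin, H.; Li, S. \emph{Settling the optimal exponent relating sumsets and difference sets.} arXiv:2607.27199.

\bibitem{NNZ}
Nair, C.; Namayandeh, A.; Zhu, Z. \emph{From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke.} arXiv:2610.11614.

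\bibitem{Pe1}
Petridis, G. \emph{Pl\"unnecke's inequality.} Combin. Probab. Comput. \textbf{20} (2011). arXiv:1101.2532.

\bibitem{Pe2}
Petridis, G. \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups.} Combinatorica \textbf{32} (2012), 721--733.

\bibitem{Pl}
Pl\"unnecke, H. \emph{Eine zahlentheoretische Anwendung der Graphentheorie.} J. Reine Angew. Math. \textbf{243} (1970), 171--183.

\bibitem{Ru}
Ruzsa, I. Z. \emph{Sumsets and structure.} In: Combinatorial number theory and additive group theory. Birkh\"auser, Basel, 2009, 87--210.

\bibitem{Si}
Sinkhorn, R. \emph{A relationship between arbitrary positive matrices and doubly stochastic matrices.} Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem{St}
Staps, M. \emph{The relative sizes of sumsets and difference sets.} arXiv:1405.7536.

\end{thebibliography}

\end{document}
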